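\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm2}{Theorem}[section]
\newtheorem{lem2}[thm2]{Lemma}

\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remarks}
\newtheorem{cons}[thm]{Construction}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\idJ}{\langle\mathfrak{J}\rangle_{\mathfrak{A}_1\ast\mathfrak{A}_2}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On an Elementary Proof of Exactness for Reduced Free Products of C$^*$-Algebras}
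\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We will give a short, self-contained proof of Skoufranis's theorem that reduced free products preserve short exact sequences of C$^*$-algebras. The free product Hilbert space will be factored as a tensor product in such a way that the kernel in question is the original ideal tensored with the compact operators. We will then deduce from this theorem, again by elementary means, that reduced free products preserve strong convergence.
\end{abstract}

\section{Introduction}

A short exact sequence of C$^*$-algebras may fail to remain exact when it is tensored minimally with another C$^*$-algebra, and the algebras that never cause such a failure are called exact (see \cite{BO}). Skoufranis discovered in \cite{Sk} that no such distinction arises for reduced free products. His main result (Theorem 2.1.3 of \cite{Sk}) says that a short exact sequence stays exact after taking the reduced free product with an arbitrary unital C$^*$-algebra. He also showed (Theorem 3.1 of \cite{Sk}) that reduced free products preserve strong convergence, that is, convergence of both the moments and the norms of all polynomials. The case of free creation operators had been settled by Shlyakhtenko in the appendix of \cite{Ma}.

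The proof of the main result in \cite{Sk} first establishes an exact sequence of Toeplitz--Pimsner algebras, using the gauge action, Fej\'{e}r means, and an inductive approximation in the fixed point algebra. It then returns to the free product through the completely positive embedding of Theorem 4.8.2 of \cite{BO}. The first stage could be shortened by quoting the universal property of Toeplitz--Pimsner algebras \cite{Pim}, but this only moves the work elsewhere. The later proofs known to us are formulated for strong convergence, and they also allow amalgamation. Pisier \cite{Pis} uses the Khintchine inequalities of Ricard and Xu \cite{RX}, whereas Gao and Kunnawalkam Elayavalli \cite{GK} combine the gauge-invariant uniqueness theorem of \cite{FMR} with the same embedding from \cite{BO}. These three approaches are compared by Hayes \cite{Hay}, who follows Pisier's to obtain a uniform version. None of this machinery will be used below, either by citation or by reproving it.

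In Section 2 we will prove the main result of \cite{Sk} in its full generality. Let $\fJ$ be an ideal of the first free factor $\fA_1$. By cutting each word of the free product Hilbert space at one place, we will write every polynomial in the two factors as $S\otimes I+K$, where $K$ belongs to the tensor product of an algebra of compact operators with $\fA_1$. An element of the kernel of the quotient map then turns out to be a norm limit of finite matrices over $\fJ$, and these matrices lie in the ideal generated by $\fJ$. In particular, the argument determines this ideal up to isomorphism.

In Section 3 we will derive the theorem on strong convergence from the exact sequence. The two results have separate proofs in \cite{Sk}, and Question 2 of that paper asks for a direct passage between them. Only one further ingredient will be required for this implication: two vectors with almost the same moments and with orthogonal cyclic subspaces differ by a unitary that almost commutes with the generators. Section 4 records a question, and Section 5 describes the origins of the ideas that we have borrowed.

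\section{Exact Sequences of Reduced Free Products}

\subsection{Notation and the Statement}

Ideals are closed and two-sided, and inner products are linear in the first variable. For vectors $x$ and $y$ we write $\theta_{x,y}$ for the operator $z\mapsto\langle z,y\rangle x$. For concrete C$^*$-algebras, $\odot$ denotes the algebraic tensor product and $\otimes_{\min}$ denotes its norm closure on the tensor product Hilbert space.

\begin{nota}
\label{freeprod}
For $i\in\{1,2\}$ let $\cH_i$ be a Hilbert space with a unit vector $\xi_i$ and put $\cH_i^0:=\cH_i\ominus\mathbb{C}\xi_i$. Voiculescu's free product of these spaces (see \cite{VDN}) is
\[
(\cH_1,\xi_1)\ast(\cH_2,\xi_2):=\mathbb{C}\xi_0\oplus\bigoplus_{n\geq1}\ \bigoplus_{i_1\neq i_2,\,\ldots,\,i_{n-1}\neq i_n}\cH^0_{i_1}\otimes\cdots\otimes\cH^0_{i_n}.
\]
A vector in $\cH_i^0$ is a \emph{letter of type $i$}, and a \emph{word} is an elementary tensor of letters whose types alternate. We regard $\xi_0$ as the empty word, so that $\xi_0\otimes w=w\otimes\xi_0=w$.

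Let $\cH(i)$ be the closed span of the words $w$ that do not begin with a letter of type $i$, including $\xi_0$. Identifying $\xi_i\otimes w$ with $w$ for these words identifies $\cH_i\otimes\cH(i)$ with the whole free product. Thus $\cB(\cH_i)$ is faithfully and unitally represented on the free product by
\begin{equation}
\label{action}
T(h\otimes w):=(Th)\otimes w\qquad(h\in\cH_i,\ w\in\cH(i)).
\end{equation}
Given faithful, unital representations $\pi_i:\fA_i\to\cB(\cH_i)$, we let $\fA_i$ act through $\pi_i$ and (\ref{action}), and we write $(\fA_1,\pi_1,\xi_1)\ast(\fA_2,\pi_2,\xi_2)$ for the C$^*$-algebra generated by the two actions. The vectors $\xi_i$ need not be cyclic.

If $\cH_i'\subseteq\cH_i$ contains $\xi_i$ and reduces $\pi_i$, then (\ref{action}) shows that $(\cH_1',\xi_1)\ast(\cH_2',\xi_2)$ reduces both actions, and that the actions on this subspace are the ones built from the restricted representations.
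\end{nota}

\begin{cons}
\label{setup}
The following data, which are those of \cite{Sk}, are fixed throughout Section 2:
\begin{enumerate}
\item unital C$^*$-algebras $\fA_1$ and $\fA_2$, and an ideal $\fJ\subseteq\fA_1$ with quotient map $q:\fA_1\to\fA_1/\fJ$;
\item faithful, unital representations $\pi_{1,0}:\fA_1/\fJ\to\cB(\cH_{1,0})$ and $\pi_2:\fA_2\to\cB(\cH_2)$;
\item a unital representation $\pi_{1,1}:\fA_1\to\cB(\cH_{1,1})$ for which $\pi_1:=(\pi_{1,0}\circ q)\oplus\pi_{1,1}$ is faithful on $\cH_1:=\cH_{1,0}\oplus\cH_{1,1}$;
\item unit vectors $\xi_1\in\cH_{1,0}$ and $\xi_2\in\cH_2$.
\end{enumerate}
Put
\[
\cF:=(\cH_1,\xi_1)\ast(\cH_2,\xi_2),\qquad\cF_0:=(\cH_{1,0},\xi_1)\ast(\cH_2,\xi_2),\qquad\fC:=(\fA_1,\pi_1,\xi_1)\ast(\fA_2,\pi_2,\xi_2).
\]
The subspace $\cF_0$ reduces $\fC$, and $\pi(T):=T|_{\cF_0}$ defines a $^*$-homomorphism from $\fC$ onto $(\fA_1/\fJ,\pi_{1,0},\xi_1)\ast(\fA_2,\pi_2,\xi_2)$. Elements of $\fJ$ vanish on $\cF_0$, so the ideal $\idJ$ of $\fC$ that they generate is contained in $\ker(\pi)$.
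\end{cons}

\begin{thm}[Skoufranis]
\label{main}
For all data as in Construction \ref{setup}, the sequence
\[
0\to\idJ\to(\fA_1,\pi_1,\xi_1)\ast(\fA_2,\pi_2,\xi_2)\stackrel{\pi}{\to}(\fA_1/\fJ,\pi_{1,0},\xi_1)\ast(\fA_2,\pi_2,\xi_2)\to0
\]
is exact.
\end{thm}

Only the inclusion $\ker(\pi)\subseteq\idJ$ is at issue. We will factor $\cF$ in Section 2.2, find matrices over $\fJ$ inside the ideal in Section 2.3, and check in Section 2.4 that these are dense in the kernel.

\subsection{A Factorization of the Hilbert Space}

\begin{cons}
\label{cut}
Let $\cH^0_{1,0}:=\cH_{1,0}\ominus\mathbb{C}\xi_1$. Since $\cH_1^0=\cH_{1,0}^0\oplus\cH_{1,1}$, it is enough to consider words each of whose letters lies in one of $\cH^0_{1,0}$, $\cH_{1,1}$, and $\cH_2^0$. Such a word will be called
\begin{itemize}
\item a \emph{head} if it has no letter from $\cH_{1,1}$ and either is empty or ends with a letter of type 2;
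\item a \emph{tail} if it is empty, is a single letter from $\cH^0_{1,0}$, or begins with a letter from $\cH_{1,1}$.
\end{itemize}
Let $\cE\subseteq\cF_0$ be the closed span of the heads and let $\cL$ be the closed span of the tails.

A head followed by a tail is a word. Conversely, there is exactly one place at which a given word can be cut into a head and a tail. If it has a letter from $\cH_{1,1}$, the cut comes just before the first such letter. If not, the cut comes before the last letter when that letter has type 1, and at the end of the word otherwise. This place depends only on the sequence of spaces from which the letters are drawn, and different sequences give orthogonal summands of $\cF$. Hence concatenation is a unitary from $\cE\otimes\cL$ onto $\cF$, which we treat as an identification. Viewing $\cH_{1,0}$ as $\cH_{1,0}\otimes\xi_0=\mathbb{C}\xi_0\oplus\cH^0_{1,0}$, we have
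\[
\cL=\cH_{1,0}\oplus(\cH_{1,1}\otimes\cH(1)),\qquad\cF=\cE\otimes\cL,\qquad\cF_0=\cE\otimes\cH_{1,0}.
\]
By (\ref{action}) the subspace $\cL=\xi_0\otimes\cL$ reduces $\fA_1$, which acts on it by the faithful, unital representation
\[
\rho(A):=\pi_{1,0}(q(A))\oplus(\pi_{1,1}(A)\otimes I).
\]
\end{cons}

\begin{lem}
\label{formula}
Let $P:=\theta_{\xi_0,\xi_0}\in\cB(\cE)$. There are $^*$-homomorphisms $\lambda_i:\fA_i\to\cB(\cE)$ such that $\lambda_1(A)P=0$,
\[
A=\lambda_1(A)\otimes I+P\otimes\rho(A),\qquad\mbox{and}\qquad B=\lambda_2(B)\otimes I
\]
on $\cE\otimes\cL$ for all $A\in\fA_1$ and $B\in\fA_2$.
\end{lem}

\begin{proof}
Let $u$ be a head and let $v$ be a tail. We can write $u=h\otimes w$ where $h\in\cH_2$ (possibly $h=\xi_2$) and $w$ is a head that does not begin with a letter of type 2. Then $w\otimes v\in\cH(2)$, as no tail begins with a letter of type 2. By (\ref{action}) we get $Bu\in\cH_2\otimes w\subseteq\cE$ and $B(u\otimes v)=(Bu)\otimes v$. Put $\lambda_2(B):=B|_\cE$.

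If $u$ is not empty, we can also write $u=h\otimes w$ where $h\in\cH_{1,0}$ (possibly $h=\xi_1$) and $w$ is a head that begins with a letter of type 2. Then $w\otimes v\in\cH(1)$, so $Au\in\cH_{1,0}\otimes w\subseteq\cE\ominus\mathbb{C}\xi_0$ and $A(u\otimes v)=(Au)\otimes v$. Let $\lambda_1(A)$ agree with $A$ on $\cE\ominus\mathbb{C}\xi_0$ and vanish on $\xi_0$. Finally, $A(\xi_0\otimes v)=\xi_0\otimes\rho(A)v$ by the definition of $\rho$.
\end{proof}

\subsection{Compact Operators and the Ideal}

Because the vectors $\xi_i$ need not be cyclic, the ideal may involve only a part of $\cE$. We therefore introduce the closed subspace
\[
\cN:=\left\{x\in\cE\,\mid\,\theta_{x,\xi_0}\otimes\rho(J)\in\idJ\mbox{ for all }J\in\fJ\right\}
\]
and its algebra of compact operators $\fK:=\overline{\mathrm{span}}\{\theta_{x,y}\,\mid\,x,y\in\cN\}\subseteq\cB(\cE)$.

\begin{lem}
\label{ideal}
The subspace $\cN$ contains $\xi_0$ and reduces $\lambda_1(\fA_1)$ and $\lambda_2(\fA_2)$. Moreover
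\[
\fK\otimes_{\min}\rho(\fJ)\subseteq\idJ.
\]
\end{lem}

\begin{proof}
Each $J\in\fJ$ vanishes on $\cE\subseteq\cF_0$, so $\lambda_1(J)=0$ and $J=P\otimes\rho(J)$. Thus $\xi_0\in\cN$. If $x\in\cN$, it follows that $x-Px\in\cN$, and Lemma \ref{formula} gives
\[
\theta_{\lambda_1(A)x,\xi_0}\otimes\rho(J)=A\left(\theta_{x-Px,\xi_0}\otimes\rho(J)\right)\qquad\mbox{and}\qquad\theta_{\lambda_2(B)x,\xi_0}\otimes\rho(J)=B\left(\theta_{x,\xi_0}\otimes\rho(J)\right)
\]
for all $A\in\fA_1$ and $B\in\fA_2$. Both right-hand sides belong to $\idJ$. Hence $\cN$ is invariant under the $^*$-algebras $\lambda_i(\fA_i)$ and so reduces them. Lastly, for $x,y\in\cN$,
\[
\theta_{x,y}\otimes\rho(JJ^*)=\left(\theta_{x,\xi_0}\otimes\rho(J)\right)\left(\theta_{y,\xi_0}\otimes\rho(J)\right)^*\in\idJ,
\]
and the elements $JJ^*$ span $\fJ$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
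By Lemma \ref{ideal}, $\fK$ contains $P$ and is closed under left and right multiplication by $\lambda_1(\fA_1)$ and $\lambda_2(\fA_2)$. Multiplying out the formulas of Lemma \ref{formula}, we find that every polynomial in elements of $\fA_1$ and $\fA_2$ has the form
\[
S\otimes I+K\qquad\mbox{with }S\in\cB(\cE)\mbox{ and }K\in\fK\odot\rho(\fA_1).
\]
Let $\Phi:\cB(\cF)\to\cB(\cE)$ be the compression to $\cE=\cE\otimes\xi_0$, so that $\Phi(S\otimes R)=\langle R\xi_0,\xi_0\rangle S$. The bounded linear map $T\mapsto T-\Phi(T)\otimes I$ annihilates each $S\otimes I$ and sends $\fK\odot\rho(\fA_1)$ into itself. By continuity,
\[
T-\Phi(T)\otimes I\in\fK\otimes_{\min}\rho(\fA_1)\qquad\mbox{for all }T\in\fC.
\]

Now let $T\in\ker(\pi)$. As $\cE\subseteq\cF_0$, we have $\Phi(T)=0$ and therefore $T\in\fK\otimes_{\min}\rho(\fA_1)$. Fix an orthonormal basis $(e_s)$ of $\cN$. Like every element of $\fK\otimes_{\min}\rho(\fA_1)$, the operator $T$ has matrix entries $\rho(A_{s,t})$ with $A_{s,t}\in\fA_1$ and is the norm limit of its finite corners:
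\[
T=\lim_F\sum_{s,t\in F}\theta_{e_s,e_t}\otimes\rho(A_{s,t}),
\]
where $F$ runs over the finite sets of indices. Since $T$ vanishes on $e_t\otimes\cH_{1,0}\subseteq\cF_0$, each $\rho(A_{s,t})$ vanishes on $\cH_{1,0}$. This says that $\pi_{1,0}(q(A_{s,t}))=0$, so $A_{s,t}\in\fJ$ because $\pi_{1,0}$ is faithful. Together with Lemma \ref{ideal} this yields
\[
\ker(\pi)\subseteq\fK\otimes_{\min}\rho(\fJ)\subseteq\idJ\subseteq\ker(\pi).\qedhere
\]
\end{proof}

\begin{rem}
As $\rho$ is faithful, the last display also shows that $\idJ\simeq\fK\otimes_{\min}\fJ$. The proof explains why no exactness hypothesis on $\fA_2$ is needed: the only algebra with which the original sequence is tensored is an algebra of compact operators.
\end{rem}

\section{Strong Limits of Free Products}

In this section a \emph{non-commutative probability space} is a unital C$^*$-algebra together with a state whose GNS representation is faithful. The reduced free product $(\fA,\tau)\ast(\fB,\varphi)$ of two such spaces is formed as in Notation \ref{freeprod} from the GNS representations and their cyclic vectors. The next result is Theorem 3.1 of \cite{Sk} when the second tuple does not depend on $k$. The form in which both tuples vary is from \cite{Pis} (see also Theorem 3.10 of \cite{Sk}).

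\begin{thm2}[Skoufranis, Pisier]
\label{limits}
Let $X$ and $X^{(k)}$ be $n$-tuples that generate non-commutative probability spaces $(\fA,\tau)$ and $(\fA_k,\tau_k)$, and let $Y$ and $Y^{(k)}$ be $m$-tuples that generate non-commutative probability spaces $(\fB,\varphi)$ and $(\fB_k,\varphi_k)$, where $k\in\mathbb{N}$. Assume that, for all non-commutative $^*$-polynomials $f$ and $g$,
\begin{enumerate}
\item $\limsup_{k}\|f(X^{(k)})\|\leq\|f(X)\|$ and $\limsup_{k}\|g(Y^{(k)})\|\leq\|g(Y)\|$;
\item $\lim_{k}\tau_k(f(X^{(k)}))=\tau(f(X))$ and $\lim_{k}\varphi_k(g(Y^{(k)}))=\varphi(g(Y))$.
\end{enumerate}
Then every non-commutative $^*$-polynomial $p$ in $n+m$ variables satisfies
\[
\lim_{k\to\infty}\left\|p\left(X^{(k)},Y^{(k)}\right)\right\|_{(\fA_k,\tau_k)\ast(\fB_k,\varphi_k)}=\|p(X,Y)\|_{(\fA,\tau)\ast(\fB,\varphi)}.
\]
\end{thm2}

After passing to real and imaginary parts, we may and will assume that all of the generators are self-adjoint. The lower estimate is standard, and we include the usual argument.

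\begin{lem2}
\label{lower}
In the setting of Theorem \ref{limits}, $\liminf_k\|p(X^{(k)},Y^{(k)})\|\geq\|p(X,Y)\|$.
\end{lem2}

\begin{proof}
Write $Z:=(X,Y)$ and $Z^{(k)}:=(X^{(k)},Y^{(k)})$. The two factors of a reduced free product are free for the vector state of $\xi_0$, and each mixed moment of two free tuples is a universal polynomial in their separate moments (see \cite{VDN}). Hence the moments of $Z^{(k)}$ converge to those of $Z$. For every polynomial $f$ we obtain
\[
\|p(Z)f(Z)\xi_0\|=\lim_k\|p(Z^{(k)})f(Z^{(k)})\xi_0\|\leq\Big(\liminf_k\|p(Z^{(k)})\|\Big)\|f(Z)\xi_0\|.
\]
The vectors $f(Z)\xi_0$ are dense in the free product of the GNS spaces, so the inequality follows.
\end{proof}

Theorem \ref{main} concerns a change of algebra with the unit vectors held fixed, whereas in Theorem \ref{limits} the vectors change as well. The following lemma, which does not involve free products, removes this difference.

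\begin{lem2}
\label{rotate}
Let $X=(X_1,\ldots,X_n)$ be bounded self-adjoint operators on a Hilbert space, and let $\xi$ and $\xi^{(k)}$, $k\in\mathbb{N}$, be unit vectors in that space. Assume that, for every polynomial $f$,
\[
\xi^{(k)}\perp f(X)\xi\mbox{ for all }k\qquad\mbox{and}\qquad\lim_k\langle f(X)\xi^{(k)},\xi^{(k)}\rangle=\langle f(X)\xi,\xi\rangle.
\]
Then there are unitaries $U_k$ such that $U_k\xi=\xi^{(k)}$ and $\lim_k\|[U_k,X_j]\|=0$ for all $j$.
\end{lem2}

\begin{proof}
Let $M:=\max_j\|X_j\|$ and fix $N\geq1$. By a diagonal argument it is enough to produce, for large $k$, unitaries $U_k$ with $U_k\xi=\xi^{(k)}$ and $\limsup_k\|[U_k,X_j]\|\leq8M/N$ for all $j$.

First we construct a cut-off. Let $P_r$ be the projection onto the finite dimensional space $\cV_r:=\{f(X)\xi\,\mid\,\deg f\leq r\}$, let $P_{-1}:=0$, and put $E:=\frac1N\sum_{r=0}^{N-1}P_r$. Then $E\xi=\xi$ and $E\xi^{(k)}=0$. Since $X_j\cV_r\subseteq\cV_{r+1}$, we have $[X_j,P_r]=C_r-C_r^*$ where
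\[
C_r:=(I-P_r)X_jP_r=(P_{r+1}-P_r)X_j(P_r-P_{r-1}).
\]
The projections $P_r-P_{r-1}$ are mutually orthogonal, so $\|\sum_{r=0}^{N-1}C_r\|\leq M$ and $\|[E,X_j]\|\leq2M/N$.

Next we construct an approximate intertwiner. Choose polynomials $f_0=1,f_1,\ldots,f_d$ such that the vectors $e_s:=f_s(X)\xi$ form an orthonormal basis of $\cV_N$. The Gram matrix of the vectors $f_s(X)\xi^{(k)}$ tends to the identity, and these vectors are orthogonal to $\xi$. For large $k$ the Gram--Schmidt process therefore gives orthonormal vectors $e_s^{(k)}\perp\xi$ with $e_0^{(k)}=\xi^{(k)}$ and $\|e_s^{(k)}-f_s(X)\xi^{(k)}\|\to0$. Let $W_k$ be the partial isometry that sends $e_s$ to $e_s^{(k)}$ and vanishes on $\cV_N^\perp$. If $\deg f\leq N$ and $f(X)\xi=\sum_sc_se_s$, then $\|(f-\sum_sc_sf_s)(X)\xi^{(k)}\|\to0$ by the convergence of moments, and thus
\[
\lim_k\|W_kf(X)\xi-f(X)\xi^{(k)}\|=0.
\]
Applying this to $f(X)$ and to $X_jf(X)$ with $\deg f\leq N-1$ shows that $[W_k,X_j]\to0$ pointwise, and hence in norm, on the finite dimensional space $\cV_{N-1}$. This space contains the range of $E$. As $[W_kE,X_j]=[W_k,X_j]E+W_k[E,X_j]$, we conclude that
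\[
\limsup_k\|[W_kE,X_j]\|\leq2M/N.
\]

Finally, the skew-adjoint operator $S_k:=W_kE-EW_k^*$ satisfies $S_k\xi=\xi^{(k)}$ and $S_k\xi^{(k)}=-\xi$. Its Cayley transform
\[
U_k:=(I+S_k)(I-S_k)^{-1}=2(I-S_k)^{-1}-I
\]
is unitary, and $U_k\xi=\xi^{(k)}$ because $(I-S_k)(\xi+\xi^{(k)})=2\xi$. Since $\|(I-S_k)^{-1}\|\leq1$,
\[
\|[U_k,X_j]\|=2\left\|(I-S_k)^{-1}[S_k,X_j](I-S_k)^{-1}\right\|\leq4\|[W_kE,X_j]\|,
\]
which gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Let $\fA$, $\fA_k$, $\fB$, and $\fB_k$ act on their GNS spaces $(\cH,\xi)$, $(\cH^{(k)},\xi^{(k)})$, $(\cK,\eta)$, and $(\cK^{(k)},\eta^{(k)})$. By the first assumption, the operators
\[
\wt X_j:=X_j\oplus\bigoplus_{k\geq1}X_j^{(k)}\qquad\mbox{on}\qquad\wt{\cH}:=\cH\oplus\bigoplus_{k\geq1}\cH^{(k)}
\]
are bounded. Let $\wt{\fA}$ be the unital C$^*$-algebra that they generate and let $\fJ_1:=\{A\in\wt{\fA}\,\mid\,A|_\cH=0\}$, so that $\wt{\fA}/\fJ_1\simeq\fA$. Define $\wt Y_j$, $\wt{\cK}$, $\wt{\fB}$, and $\fJ_2$ in the same way. Lemma \ref{rotate} provides unitaries $U_k$ on $\wt{\cH}$ and $V_k$ on $\wt{\cK}$ with
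\[
U_k\xi=\xi^{(k)},\qquad V_k\eta=\eta^{(k)},\qquad\|U_k^*\wt X_jU_k-\wt X_j\|\to0,\qquad\|V_k^*\wt Y_jV_k-\wt Y_j\|\to0.
\]

For unit vectors $\alpha\in\wt{\cH}$ and $\beta\in\wt{\cK}$, let $\|\cdot\|_{\alpha,\beta}$ denote the norm of a polynomial evaluated on $(\wt{\cH},\alpha)\ast(\wt{\cK},\beta)$ by means of (\ref{action}). Put $\fC_k:=(\fA_k,\tau_k)\ast(\fB_k,\varphi_k)$. For every polynomial $p$,
\[
\|p(X^{(k)},Y^{(k)})\|_{\fC_k}\leq\|p(\wt X,\wt Y)\|_{\xi^{(k)},\eta^{(k)}}=\|p(U_k^*\wt XU_k,V_k^*\wt YV_k)\|_{\xi,\eta}\longrightarrow\|p(\wt X,\wt Y)\|_{\xi,\eta}.
\]
Here the inequality comes from restricting to the reducing subspace $(\cH^{(k)},\xi^{(k)})\ast(\cK^{(k)},\eta^{(k)})$. The equality is implemented by the unitary that fixes $\xi_0$, applies $U_k$ to each letter of type 1, and applies $V_k$ to each letter of type 2. The limit holds because the representations (\ref{action}) are isometric. Consequently there is a $^*$-homomorphism
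\[
\Theta:(\wt{\fA},Id,\xi)\ast(\wt{\fB},Id,\eta)\to\frac{\prod_{k\geq1}\fC_k}{\bigoplus_{k\geq1}\fC_k}
\]
that sends $p(\wt X,\wt Y)$ to the class of $(p(X^{(k)},Y^{(k)}))_{k\geq1}$.

The first assumption says that $\|\Theta(A)\|\leq\|A|_\cH\|$ when $A$ is a polynomial in $\wt X$, and by continuity this holds for all $A\in\wt{\fA}$. Thus $\Theta$ vanishes on $\fJ_1$, and likewise on $\fJ_2$. By Theorem \ref{main} with $\cH_{1,0}=\cH$ and $\cH_{1,1}=\bigoplus_k\cH^{(k)}$, the map $\Theta$ factors through $(\fA,Id,\xi)\ast(\wt{\fB},Id,\eta)$. The induced map still vanishes on $\fJ_2$, so by Theorem \ref{main} with the two factors interchanged it factors through $(\fA,\tau)\ast(\fB,\varphi)$. Since $^*$-homomorphisms are contractive,
\[
\limsup_k\|p(X^{(k)},Y^{(k)})\|_{\fC_k}=\|\Theta(p(\wt X,\wt Y))\|\leq\|p(X,Y)\|_{(\fA,\tau)\ast(\fB,\varphi)}.
\]
Lemma \ref{lower} supplies the opposite estimate.
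\end{proof}

\section{An Open Question}

Like \cite{Sk}, this paper deals only with free products over the scalars. We do not recover the amalgamated versions of Theorem \ref{limits} found in \cite{Pis} and \cite{GK}.

\medskip
\noindent{\bf Question)} \textit{Is there a version of Lemma \ref{rotate} for Hilbert modules that leads to an equally elementary proof of those results?}
\medskip

Our argument does not carry over as it stands, since the submodules that correspond to the spaces $\cV_r$ need not be complemented and the Gram--Schmidt process is unavailable.

\section{Acknowledgments and References}

Theorem \ref{main} and its setting are due to Skoufranis. The algebra $\wt{\fA}$ is modelled on the one in Corollary 3.9 of \cite{Sk}, and Lemma \ref{lower} corresponds to Lemma 3.2 there.

The closest antecedent of Section 2.2 is in the $KK$-theory of free products. The representation in Lemma \ref{formula} is induced by $\rho$ from a Hilbert $\fA_1$-module $\cE\otimes\fA_1$. For GNS representations this module is used by Hasegawa \cite{Ha1,Ha2} and by Fima and Germain \cite{FG}, who build their vertex-reduced free product from it. The observation that the generators act on it as $S\otimes I$ up to a compact error goes back to the work of Julg and Valette \cite{JV} on trees. Ideals described as tensor products with the compact operators are familiar from Toeplitz extensions, and subquotients of this form appear for free products in \cite{DR}. What we add is the observation that Construction \ref{cut} puts the middle algebra of Theorem \ref{main} in this form, from which the kernel can be read off.

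Lemma \ref{rotate} is an easy relative of the results on almost central unitaries in \cite{FKK} and \cite{KOS}, where the unitary must be found inside the C$^*$-algebra. The operator $E$ is an explicit instance of the quasicentral approximate units of \cite{Ar}, and using it to rotate one space gradually into another is in the spirit of Berg's technique \cite{Be}. None of the results mentioned in this section is assumed in the proofs.

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
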